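\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={450pt,675pt}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\const}{const.}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
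\newcommand{\mm}{\mathbf{m}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Optimal smoothing estimates on non-compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact range of exponents in the Kato-type smoothing estimate for the Schr\"odinger equation on every Riemannian symmetric space of non-compact type. This settles, in the negative, a conjecture of Kumar, Ruzhansky and Zhang. When no reduced root has multiplicity one, we compute the best constant in the whole range and in any rank: it is the constant of the Euclidean space whose dimension is the pseudo-dimension. This follows from a comparison theorem for Gaussian weights, for which the condition on the roots is necessary and sufficient. On split spaces, we compute the best constant in part of the range and prove that the Euclidean formula fails in another part. We also characterize all smoothing estimates with radial non-increasing weights.
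\end{abstract}

\keywords{non-compact symmetric space, smoothing property, best constant, pseudo-dimension, comparison theorem}
\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A global-in-time smoothing estimate bounds the time that a wave spends near a given point. On a curved manifold, the geometry enters it through the \textit{admissible exponents} and, more finely, through the \textit{best constant}. In the Euclidean setting both are known, thanks to dilations and to the explicit action of the Fourier transform on spherical harmonics.

A non-compact symmetric space has no dilations. It has two dimensions instead: the manifold dimension $n$ governs high frequencies, and the pseudo-dimension $\nu$ governs low frequencies. Smoothing estimates with inhomogeneous weights on these spaces are due to Kaizuka \cite{Kai14}. Those with homogeneous weights are due to Kumar, Ruzhansky and Zhang \cite{KRZ23}, whose paper is our starting point. See also \cite{LLOS18} for perturbed equations on hyperbolic spaces and \cite{RaRu25} for the related Pitt inequalities. These works leave the following question open: \textit{what is the optimal form of the Kato-type estimate on a symmetric space?}

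In this paper, we obtain the optimal range on all symmetric spaces, and the best constant on a large class of them. The main step is a differential inequality for the Gaussian means of eigenfunctions, which allows us to compare them with Bessel functions without any loss.

Symmetric spaces $\X=G/K$ are of non-compact type throughout. We write $|x|$ for the distance from $x$ to the origin, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $D=(-\Delta-|\rho|^2)^{1/2}$, where $|\rho|^2$ is the bottom of the spectrum of $-\Delta$. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided inequalities up to positive constants.

\subsection{Smoothing estimates and their constants}
By a \textit{weight} we mean a non-increasing function $w:(0,\infty)\to[0,\infty)$. Given a weight $w$ and a continuous function $\tau$ on $(0,\infty)$, let $\bC_\X(w,\tau)\in[0,\infty]$ be the least constant such that
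\begin{align}\label{smoothing}
\int_\R\int_\X w(|x|)\,\big|\tau(D)e^{itD^2}u_0(x)\big|^2\diff x\diff t\,\le\,\bC_\X(w,\tau)\,\|u_0\|_{L^2(\X)}^2 .
\end{align}
Here $u_0$ runs over the dense subspace of data with compact spectral support in $(0,\infty)$. If the constant is finite, \eqref{smoothing} extends to $L^2(\X)$ by continuity. The \textit{Kato-type estimate} is the case $w(r)=r^{2\alpha-2}$, $\tau(\lambda)=\lambda^\alpha$, which we write as
\begin{align}\label{Kato}
\big\||x|^{\alpha-1}D^\alpha e^{itD^2}u_0\big\|_{L^2(\R\times\X)}^2\,\le\,\bC_\X(\alpha)\,\|u_0\|_{L^2(\X)}^2 .
\end{align}
Denote by $\bC_N(w,\tau)$ and $\bC_N(\alpha)$ the corresponding constants of $\R^N$, $N\ge2$. It is known that $\bC_N(\alpha)$ is finite exactly when $1-\frac N2<\alpha<\frac12$, see \cite{KaYa89,Wat91,Sug98,Vil01}. In this range, all radial data are extremal and
\begin{align}\label{CN}
\bC_N(\alpha)=\pi\int_0^\infty r^{2\alpha-1}J_{\frac N2-1}(r)^2\diff r
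=2^{2\alpha-1}\pi\,\frac{\Gamma(1-2\alpha)\,\Gamma(\frac N2+\alpha-1)}{\Gamma(1-\alpha)^2\,\Gamma(\frac N2-\alpha)},
\end{align}
see \cite{Sim92,Wat91,BeSu17}. This number is strictly decreasing in $N$. In general, Walther \cite[Theorem 4.1]{Wal02} proved that
\begin{align}\label{Walther}
\bC_N(w,\tau)=\pi\sup_{k=0,1,\dots}\,\sup_{\lambda>0}\,|\tau(\lambda)|^2\int_0^\infty w(r)\,J_{\frac N2-1+k}(\lambda r)^2\,r\diff r .
\end{align}
We call $w$ a \textit{Gaussian mixture} if $w(r)=\int e^{-\zeta r^2}\diff\mathfrak m(\zeta)$ for a positive measure $\mathfrak m$ on $(0,\infty)$. Examples are $r^{-2s}$ and $(1+r^2)^{-s}$ with $s>0$. Recall Weber's integral \cite[\S13.31]{Wat44}:
\begin{align}\label{Weber}
\lambda^2\int_0^\infty e^{-\zeta r^2}J_\mu(\lambda r)^2\,r\diff r\,=\,z\,e^{-z}I_\mu(z),\qquad z=\frac{\lambda^2}{2\zeta}.
\end{align}
Since $I_\mu(z)$ decreases in $\mu\ge0$, the supremum in \eqref{Walther} is reached at $k=0$ for Gaussian mixtures. This class of weights has been used by Suzuki to compare Euclidean spaces of different dimensions, see \cite[Sect.~3]{Suz26}.

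On symmetric spaces, the main theorem of \cite{KRZ23} states that $\bC_\X(\alpha)$ is finite if
\begin{align}\label{range}
1-\tfrac12\min\{n,\nu\}\,<\,\alpha\,<\,\tfrac12 .
\end{align}
This range is shown there to be optimal when $G$ is complex. It is conjectured in \cite[Remark 1.7]{KRZ23} that it can always be replaced by $1-\frac\nu2<\alpha<\frac12$.

\subsection{Statement of main results}
Let $\ell$ be the rank of $\X$, let $\Sigma^+$ and $\Sigma_r^+$ be the sets of positive roots and of positive reduced (that is, indivisible) roots, and let $m_\beta$ be the multiplicity of $\beta$. Besides $n$ and $\nu$, we need a third dimension $d$:
\begin{align*}
n=\ell+\sum_{\beta\in\Sigma^+}m_\beta,\qquad \nu=\ell+2|\Sigma_r^+|,\qquad d=\ell+\sum_{\beta\in\Sigma_r^+}\min\{m_\beta,2\}.
\end{align*}
Thus $d\le\min\{n,\nu\}$, and $d=\nu$ means that no reduced root has multiplicity one. We also set
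\begin{align*}
\kappa_\beta\,=\,\tfrac14\,m_\beta\,(m_\beta+2m_{2\beta}-2)\,|\beta|^2\qquad\forall\,\beta\in\Sigma^+ .
\end{align*}

\begin{theorem}[Optimal Kato-type smoothing property]\label{thm main}
Let $\X$ be any symmetric space. Then $\bC_\X(\alpha)$ is finite if and only if \eqref{range} holds. For $\alpha$ in this range, we have $\bC_\X(\alpha)\ge\bC_{\min\{n,\nu\}}(\alpha)$, and the following statements hold.
\begin{enumerate}
\item[\textup{(i)}] If $d=\nu$, then, in the whole range $1-\frac\nu2<\alpha<\frac12$,
\begin{align*}
\bC_\X(\alpha)\,=\,2^{2\alpha-1}\pi\,\frac{\Gamma(1-2\alpha)\,\Gamma(\frac\nu2+\alpha-1)}{\Gamma(1-\alpha)^2\,\Gamma(\frac\nu2-\alpha)} .
\end{align*}
Extremal data exist if and only if $n=\nu$, that is, $G$ is complex.
\item[\textup{(ii)}] If $d=n<\nu$, then $\bC_\X(\alpha)=\bC_n(\alpha)$ for $\alpha\le-\frac12$, whereas $\bC_\X(\alpha)>\bC_n(\alpha)$ for $\alpha>0$.
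\item[\textup{(iii)}] In all cases, $\bC_\X(\alpha)\le\bC_d(\alpha)$ if $1-\frac d2<\alpha\le-\frac12$, and $\bC_\X(\alpha)>\bC_n(\alpha)$ if $\alpha\sum_{\beta\in\Sigma^+}\kappa_\beta<0$.
\end{enumerate}
\end{theorem}

Table \ref{table} lists the irreducible spaces covered by (i) and (ii). Both classes are stable under products.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|p{235pt}|c|}
\hline
Case & Lie algebra of $G$ & Best constant\\ \hline
$d=\nu$ & complex; $\mathfrak{so}(1,q)$ with $q\ge3$; $\mathfrak{su}(p,q)$ with $p\ne q$; $\mathfrak{sp}(p,q)$; $\mathfrak{su}^*(2k)$; $\mathfrak{so}^*(4k+2)$; $\mathfrak e_{6(-14)}$; $\mathfrak e_{6(-26)}$; $\mathfrak f_{4(-20)}$ & $\bC_\nu(\alpha)$ for all $\alpha$\\ \hline
$d=n<\nu$ & split; $\mathfrak{su}(p,p)$; $\mathfrak{so}(p,p+2)$ with $p\ge2$; $\mathfrak e_{6(2)}$ & $\bC_n(\alpha)$ for $\alpha\le-\frac12$\\ \hline
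\end{tabular}
\vspace{8pt}
\caption{Best constants in the Kato-type estimate.}\label{table}
\end{table}

\begin{remark}
The conjecture of \cite{KRZ23} is therefore false precisely when $n<\nu$. The obstruction is elementary: $|x|^{2\alpha-2}$ is not locally integrable if $\alpha\le1-\frac n2$. For the same reason, the range $-\frac12<\alpha<\frac12$ stated for $\mathbb H^2$ in the arXiv version of \cite[Theorem 1.1]{KRZ23} must be reduced to $0<\alpha<\frac12$. Our proofs do not rely on the results of that paper.
\end{remark}

\begin{remark}
Taking $\alpha=0$ in (i), we get the counterpart of Simon's inequality \cite{Sim92}:
\begin{align*}
\int_\R\int_\X\frac{|e^{it\Delta}u_0(x)|^2}{|x|^2}\diff x\diff t\,\le\,\frac{\pi}{\nu-2}\,\|u_0\|_{L^2(\X)}^2 .
\end{align*}
In particular, the best constant is $\pi$ on every rank one space of dimension $n\ge3$. The remaining rank one space, $\mathbb H^2$, is treated in Corollary \ref{cor H2}.
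\end{remark}

\begin{remark}
It is tempting to expect that $\bC_\X(\alpha)=\bC_{\min\{n,\nu\}}(\alpha)$ on all spaces. By (ii), this fails on every split space when $\alpha>0$. By (iii), it also fails for all admissible $\alpha<0$ when $G=\mathrm{SO}_0(2,5)$, where $n=\nu=10$ and $\sum\kappa_\beta>0$. We do not determine the value of $\bC_\X(\alpha)$ beyond (i), (ii) and Corollary \ref{cor H2}. In particular, the interval $-\frac12<\alpha\le0$ is left open in (ii).
\end{remark}

The upper bound in (i) is a special case of the next result, in which the hypothesis on the roots cannot be weakened.

\begin{theorem}[Comparison theorem]\label{thm comparison}
The following conditions are equivalent.
\begin{enumerate}
\item[\textup{(a)}] No reduced root has multiplicity one.
\item[\textup{(b)}] $\bC_\X(w,\tau)\le\bC_\nu(w,\tau)$ for every Gaussian mixture $w$ and every $\tau$.
\item[\textup{(c)}] $\bC_\X(w,\lambda^{1/2})=\int_0^\infty w(r)\diff r$ for every Gaussian mixture $w$.
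\end{enumerate}
\end{theorem}

For instance, under (a), the best constant for the operator $\langle x\rangle^{-1}D^{1/2}$ is $\frac\pi2$. The range in Theorem \ref{thm main} comes from the following criterion. Set $\bp(\lambda)=\lambda^{\nu-1}$ for $0\le\lambda\le1$ and $\bp(\lambda)=\lambda^{n-1}$ for $\lambda\ge1$.

\begin{theorem}[Characterization of smoothing estimates]\label{thm weights}
Let $\X$ be any symmetric space. For every weight $w$ and every $\tau$, we have
\begin{align*}
\bC_\X(w,\tau)\,\asymp\,\sup_{\lambda>0}\,\frac{|\tau(\lambda)|^2}{\lambda}\int_0^\infty\frac{\bp(\lambda)}{\bp(\lambda+\frac1r)}\,w(r)\diff r,
\end{align*}
with implicit constants depending only on $\X$.
\end{theorem}

\begin{remark}\label{rmk inhom}
The conjectured range becomes correct once the singularity of the weight is removed: \eqref{Kato} holds with $\langle x\rangle$ in place of $|x|$ if and only if $1-\frac\nu2<\alpha<\frac12$. At the lower endpoint it fails by a logarithm, and $\langle x\rangle^{-\nu/2}D^{1-\nu/2}\{\log(2+D^{-1})\}^{-1/2}$ does satisfy the smoothing estimate.
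\end{remark}

\subsection{Layout}
Section \ref{S2} fixes the notation and reduces \eqref{smoothing} to an estimate for eigenfunctions. Theorem \ref{thm weights} and the optimal range are proved in Section \ref{S3}. Section \ref{S4} contains the sharp upper bounds. In Section \ref{S5}, we prove the lower bounds and deduce Theorems \ref{thm main} and \ref{thm comparison}. The proofs of two lemmas are deferred to the Appendix.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S2}

The structure theory and the Fourier analysis used below can be found in \cite{GaVa88,Hel94,Hel00} and \cite[Sect.~2]{AnJi99}.

\subsection{Non-compact symmetric spaces}
Write $\X=G/K$, where $G$ is connected and semisimple, with finite center and no compact factor, and $K$ is a maximal compact subgroup. Let $\mathfrak g=\mathfrak k\oplus\fp$ be the Cartan decomposition and $\fa\subset\fp$ a maximal abelian subspace, identified with its dual. Denote by $W$ the Weyl group, by $\fa^+$ the positive chamber, and by $\Sp^+$ the set of unit vectors of $\fa^+$. We have $\rho=\frac12\sum_{\beta\in\Sigma^+}m_\beta\beta$. Recall that $m_\beta$ is even whenever $2\beta$ is a root. For $H\in\fa^+$, set
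\begin{align*}
\delta(H)=\prod_{\beta\in\Sigma^+}(2\sinh\langle\beta,H\rangle)^{m_\beta},\qquad
\delta_0(H)=\prod_{\beta\in\Sigma^+}(2\langle\beta,H\rangle)^{m_\beta}.
\end{align*}
The constant in \eqref{smoothing} does not depend on the normalization of $\diff x$. We take $\diff x=\delta(H)\diff H\diff k$ for $x=k(\exp H)K$, where $\diff k$ has mass one. Likewise, $\diff X=\delta_0(H)\diff H\diff k$ for $X=\Ad(k)H$ is a Lebesgue measure on $\fp$. The identities
\begin{align}\label{CM}
\frac{\Delta_\fa\delta^{1/2}}{\delta^{1/2}}=|\rho|^2+\sum_{\beta\in\Sigma^+}\frac{\kappa_\beta}{\sinh^2\langle\beta,H\rangle},
\qquad
\frac{\Delta_\fa\delta_0^{1/2}}{\delta_0^{1/2}}=\sum_{\beta\in\Sigma^+}\frac{\kappa_\beta}{\langle\beta,H\rangle^2}
\end{align}
hold for any $W$-invariant family of numbers $m_\beta$. The first is \cite[Part I, Theorem 2.1.1]{HeSc94}, and the second follows by scaling. Hence the flat Laplacian of $\fp$ acts on $K$-invariant functions by
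\begin{align}\label{flat radial}
\Delta_\fp F=\delta_0^{-1}\dive_\fa(\delta_0\nabla_\fa F)=\delta_0^{-1/2}\Big\{\Delta_\fa-\sum_{\beta\in\Sigma^+}\frac{\kappa_\beta}{\langle\beta,H\rangle^2}\Big\}(\delta_0^{1/2}F).
\end{align}

Let us identify $\X$ with $\fp$ by $X\mapsto(\exp X)K$, and write $\fp=\fa\oplus\bigoplus_{\beta\in\Sigma^+}\fp_\beta$. At the point $X=\Ad(k)H$, the metric tensor $\mathsf g$ is the identity on $\Ad(k)\fa$, and the scalar $\sinh^2\langle\beta,H\rangle/\langle\beta,H\rangle^2$ on $\Ad(k)\fp_\beta$. The Jacobian $j=\delta/\delta_0$ is a smooth positive $K$-invariant function on $\fp$, and $\Delta=j^{-1}\dive(j\,\mathsf g^{-1}\nabla)$ in terms of the flat divergence and gradient. Since $\mathsf g^{-1}\nabla F=\nabla F$ for $K$-invariant $F$, we obtain
\begin{align}\label{conjugation}
j^{1/2}D^2j^{-1/2}=-\dive(\mathsf g^{-1}\nabla)+U,\qquad U=j^{-1/2}\Delta_\fp\,j^{1/2}-|\rho|^2 .
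\end{align}
The potential $U$ is smooth and $K$-invariant. By \eqref{CM} and \eqref{flat radial},
\begin{align}\label{U}
U(H)=\sum_{\beta\in\Sigma^+}\kappa_\beta\Big\{\frac1{\sinh^2\langle\beta,H\rangle}-\frac1{\langle\beta,H\rangle^2}\Big\},
\qquad U(0)=-\frac13\sum_{\beta\in\Sigma^+}\kappa_\beta .
\end{align}
In particular, $U$ and $\langle X,\nabla U\rangle$ are bounded, and $|U(X)-U(0)|\lesssim|X|^2$. On $K$-invariant functions, multiplication by $j^{1/2}$ is a unitary equivalence between $D^2$ and $-\Delta_\fp+U$.

\subsection{Harmonic analysis on symmetric spaces}
Let $B=K/M$, where $M$ is the centralizer of $\fa$ in $K$, with its invariant probability measure. Let $A(x,b)\in\fa$ be the horocyclic bracket. It satisfies $A(kx,kb)=A(x,b)$ and $|A(x,b)|\le|x|$. The Helgason--Fourier transform and the spherical functions are
\begin{align*}
\cF f(\xi,b)=\int_\X f(x)\,e^{\langle-i\xi+\rho,A(x,b)\rangle}\diff x,\qquad
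\varphi_\xi(x)=\int_Be^{\langle i\xi+\rho,A(x,b)\rangle}\diff b .
\end{align*}
With our normalization, $\cF$ is unitary from $L^2(\X)$ onto $L^2(\fa^+\times B,(2\pi)^{-\ell}|\bc(\xi)|^{-2}\diff\xi\diff b)$, and it turns $D$ into multiplication by $|\xi|$.

\subsubsection{The $\bc$-function}
The function $|\bc|$ is $W$-invariant on $\fa$, and $\bc(-\xi)=\overline{\bc(\xi)}$. By the Gindikin--Karpelevi\v c formula, $\bc(\xi)=\const\prod_{\beta\in\Sigma_r^+}\bc_\beta(\xi_\beta)$, where $\xi_\beta=\langle\beta,\xi\rangle/|\beta|^2$ and
\begin{align*}
\bc_\beta(x)=\frac{2^{-ix}\,\Gamma(ix)}{\Gamma(\frac{ix}2+\frac{m_\beta}4+\frac12)\,\Gamma(\frac{ix}2+\frac{m_\beta}4+\frac{m_{2\beta}}2)} .
\end{align*}
The function $\vartheta_\beta(x)=x\,\bc_\beta'(x)/\bc_\beta(x)$ is continuous on $(0,\infty)$. From the simple pole at $0$ and the expansion $\frac{\Gamma'}{\Gamma}(z)=\log z-\frac1{2z}+O(|z|^{-2})$, we get
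\begin{align}\label{theta}
\vartheta_\beta(0^+)=-1,\qquad\vartheta_\beta(x)=-\tfrac12(m_\beta+m_{2\beta})+O(\tfrac1x)\quad\text{as }x\to+\infty .
\end{align}
For $\lambda\in\R$ and $\omega\in\Sp^+$, set $\mm(\lambda,\omega)=(2\pi)^{-\ell/2}|\lambda|^{(\ell-1)/2}|\bc(\lambda\omega)|^{-1}$, which is even in $\lambda$. According to \eqref{theta}, there is an integer $N_0$ such that, for all $\lambda>0$,
\begin{align}\label{m}
\big|\lambda\,\partial_\lambda\log\mm(\lambda,\omega)\big|\le N_0,
\qquad\text{and}\qquad
p(\lambda):=\int_{\Sp^+}\mm(\lambda,\omega)^2\diff\omega\,\asymp\,\bp(\lambda).
\end{align}

\subsubsection{Spherical functions}
The estimate $\varphi_0(\exp H)\lesssim(1+|H|)^{|\Sigma_r^+|}e^{-\langle\rho,H\rangle}$ on $\fa^+$ implies that
\begin{align}\label{phi0}
\int_{|x|<R}\varphi_0(x)^2\diff x\,\lesssim\,\frac{R}{\bp(1/R)}\qquad\forall\,R>0 .
\end{align}
Let $\underline H=\min_{\beta\in\Sigma^+}\langle\beta,H\rangle$. The Harish-Chandra expansion, together with the uniform bound on its coefficients \cite[Ch.~IV, \S5]{Hel00}, gives
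\begin{align}\label{HC}
\Big|\,\delta(H)^{1/2}\varphi_\xi(\exp H)-\sum_{\sigma\in W}\bc(\sigma\xi)\,e^{i\langle\sigma\xi,H\rangle}\Big|\,\lesssim\,|\bc(\xi)|\,e^{-\underline H},
\end{align}
uniformly for regular $\xi\in\fa$ and $\underline H\ge1$.

\subsubsection{Extension operators}
Let $\cH=L^2(\Sp^+\times B)$ and $\cF_\lambda f(\omega,b)=\mm(\lambda,\omega)\,\cF f(\lambda\omega,b)$. Then $f\mapsto(\cF_\lambda f)_{\lambda>0}$ is unitary from $L^2(\X)$ onto $L^2((0,\infty);\cH)$. The formal adjoint of $\cF_\lambda$ is
\begin{align*}
\cE_\lambda\phi(x)=\int_{\Sp^+}\int_B\mm(\lambda,\omega)\,e^{\langle i\lambda\omega+\rho,A(x,b)\rangle}\,\phi(\omega,b)\diff b\diff\omega .
\end{align*}
The function $u=\cE_\lambda\phi$ is smooth and satisfies $D^2u=\lambda^2u$. We single out the unit vector $\phi_\lambda=p(\lambda)^{-1/2}\mm(\lambda,\cdot)\in\cH$, and we set
\begin{align*}
\Lambda_w(\lambda)=\sup_{\|\phi\|_\cH=1}\int_\X w(|x|)\,|\cE_\lambda\phi(x)|^2\diff x .
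\end{align*}
The next lemma is a form of Kato's criterion \cite{Kat66}. The same computation underlies \eqref{Walther} and \cite[Theorem 4.1]{KRZ23}.

\begin{lemma}\label{lem Kato}
We have $\bC_\X(w,\tau)=\pi\sup_{\lambda>0}\lambda^{-1}|\tau(\lambda)|^2\Lambda_w(\lambda)$.
\end{lemma}

\begin{proof}
Write $\tau(D)e^{itD^2}u_0=\int_0^\infty e^{it\lambda^2}\tau(\lambda)\,\cE_\lambda\cF_\lambda u_0\diff\lambda$. By the Plancherel formula in $t$, the left hand side of \eqref{smoothing} equals
\begin{align}\label{Plancherel t}
\pi\int_0^\infty\frac{|\tau(\lambda)|^2}{\lambda}\int_\X w(|x|)\,|\cE_\lambda\cF_\lambda u_0(x)|^2\diff x\diff\lambda .
\end{align}
This gives the upper bound. For the converse, take $\cF_\lambda u_0=\varepsilon^{-1/2}\mathbf 1_{[\lambda_0,\lambda_0+\varepsilon]}(\lambda)\,\phi$ and let $\varepsilon\to0$. Since $\cE_\lambda\phi(x)$ is continuous in $\lambda$, we conclude by Fatou's lemma.
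\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smoothing properties with monotone weights}\label{S3}

A weight is a superposition of characteristic functions of balls. We therefore begin with two-sided estimates on balls.

\subsection{Eigenfunctions on balls}
The first lemma is an estimate of Agmon--H\"ormander type. Results of this kind on symmetric spaces are due to Strichartz \cite{Str89} and Kaizuka \cite{Kai16}. We give a direct proof, because we need both the uniformity in $\lambda$ and the constant $\frac1\pi$.

\begin{lemma}\label{lem flux}
Let $\|\phi\|_\cH=1$. Then $\int_{|x|<R}|\cE_\lambda\phi|^2\diff x\lesssim R$, uniformly for $\lambda R\ge1$. Moreover,
\begin{align}\label{flux}
\limsup_{R\to\infty}\,\frac1R\int_{|x|<R}|\cE_\lambda\phi|^2\diff x\,\le\,\frac1\pi\qquad\forall\,\lambda>0 .
\end{align}
\end{lemma}

\begin{proof}
Let $\eta$ be an even Schwartz function on $\R$ such that $\int\eta(x)e^{ixy}\diff x=1$ for $|y|\le1$. By the Plancherel formula, $\|\eta\|_{L^2}^2$ can be taken arbitrarily close to $\frac1\pi$. Let $f$ be smooth with compact support in $\{|x|<R\}$. For fixed $(\omega,b)$, the function $\lambda\mapsto\lambda^{N_0}\cF f(\lambda\omega,b)$ is the Fourier transform of a distribution supported in $(-R,R)$. Hence
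\begin{align*}
\cF f(\lambda\omega,b)=R\int_\R\eta(R(\lambda-\lambda'))\,\Big(\frac{\lambda'}{\lambda}\Big)^{N_0}\cF f(\lambda'\omega,b)\diff\lambda' .
\end{align*}
By \eqref{m}, $|\lambda'/\lambda|^{N_0}\,\mm(\lambda,\omega)\le\max\{1,|\lambda'/\lambda|\}^{2N_0}\,\mm(\lambda',\omega)$. Setting $\eta_L(x)=(1+|x|/L)^{2N_0}|\eta(x)|$, we deduce from Minkowski's inequality that
\begin{align*}
\|\cF_\lambda f\|_\cH\le R\int_\R\eta_{\lambda R}(R(\lambda-\lambda'))\,\|\cF_{\lambda'}f\|_\cH\diff\lambda' .
\end{align*}
Since $\|\cF_{-\lambda'}f\|_\cH=\|\cF_{\lambda'}\bar f\|_\cH$, the last factor has $L^2$ norm $\|f\|_{L^2}$ on each half-line. The Cauchy--Schwarz inequality on each half-line yields
\begin{align*}
\|\cF_\lambda f\|_\cH\le R^{1/2}\big\{\|\eta_{\lambda R}\|_{L^2(\R)}+\|\eta_{\lambda R}\|_{L^2(\lambda R,\infty)}\big\}\,\|f\|_{L^2(\X)} .
\end{align*}
The expression in braces is bounded for $\lambda R\ge1$, and tends to $\|\eta\|_{L^2}$ as $\lambda R\to\infty$. Both claims follow by duality.
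\end{proof}

\begin{proposition}\label{prop balls}
Uniformly in $\lambda,R>0$ and $\|\phi\|_\cH=1$, we have
\begin{align*}
\int_{|x|<R}|\cE_\lambda\phi|^2\diff x\,\lesssim\,\frac{R\,\bp(\lambda)}{\bp(\lambda+\frac1R)}\,\lesssim\,\int_{|x|<R}|\cE_\lambda\phi_\lambda|^2\diff x .
\end{align*}
\end{proposition}

\begin{proof}
For $\lambda R\ge1$, the first inequality is Lemma \ref{lem flux}. For $\lambda R\le1$, we use a classical majorization (compare \cite{CHH88}). Write
\begin{align*}
\cE_\lambda\phi(kx)=\int_{\Sp^+}\int_B\mm(\lambda,\omega)\,e^{\langle i\lambda\omega+\rho,A(x,b)\rangle}\phi(\omega,kb)\diff b\diff\omega .
\end{align*}
The Minkowski and Cauchy--Schwarz inequalities give $\int_K|\cE_\lambda\phi(kx)|^2\diff k\le p(\lambda)\varphi_0(x)^2$, and we conclude by \eqref{m} and \eqref{phi0}.

For the second inequality, fix an even function $\chi\ge0$ with $\chi(0)=1$ and $\widehat\chi\in\mathcal C_c^\infty(-1,1)$. Set $\psi(\lambda')=\chi(R(\lambda'-\lambda))+\chi(R(\lambda'+\lambda))$. This is an even entire function of exponential type $R$. By the Paley--Wiener theorem, the $K$-invariant function $f$ defined by $\cF f(\xi,b)=\psi(|\xi|)$ is supported in $\{|x|\le R\}$. Since $\bp(\lambda')\le\bp(\lambda+\frac1R)(1+R|\lambda'\mp\lambda|)^{n+\nu}$ for $\lambda'>0$, we have
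\begin{align*}
\|f\|_{L^2}^2=\int_0^\infty\psi(\lambda')^2p(\lambda')\diff\lambda'\,\lesssim\,\tfrac1R\,\bp(\lambda+\tfrac1R).
\end{align*}
On the other hand, $(f,\cE_\lambda\phi_\lambda)=\psi(\lambda)p(\lambda)^{1/2}\ge p(\lambda)^{1/2}$. It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The optimal regularity range}

\begin{proof}[Proof of Theorem \ref{thm weights}]
Since $\bp$ is increasing and $\bp(2\lambda)\lesssim\bp(\lambda)$, the middle term in Proposition \ref{prop balls} is comparable to $\int_0^R\bp(\lambda)/\bp(\lambda+\frac1r)\diff r$. Each level set $\{w>c\}$ is an interval starting at $0$. Integrating in $c$, we obtain
\begin{align}\label{Lambda}
\Lambda_w(\lambda)\asymp\int_0^\infty\frac{\bp(\lambda)\,w(r)}{\bp(\lambda+\frac1r)}\diff r
\asymp\bp(\lambda)\int_0^{1/\lambda}\frac{w(r)}{\bp(1/r)}\diff r+\int_{1/\lambda}^\infty w(r)\diff r .
\end{align}
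The lower bound uses the fact that $\phi_\lambda$ does not depend on $R$. We conclude by Lemma \ref{lem Kato}.
\end{proof}

\begin{corollary}\label{cor range}
The constant $\bC_\X(\alpha)$ is finite if and only if \eqref{range} holds.
\end{corollary}

\begin{proof}
Let $s=1-\alpha$ and $w(r)=r^{-2s}$. We must decide when $\Lambda_w(\lambda)\lesssim\lambda^{2s-1}$. By \eqref{Lambda}, $\Lambda_w(\lambda)$ is finite if and only if $\frac12<s<\frac n2$. In that case, $\Lambda_w(\lambda)\asymp\lambda^{2s-1}$ for $\lambda\ge1$, while
\begin{align}\label{low Lambda}
\Lambda_w(\lambda)\asymp\lambda^{2s-1}+\lambda^{\nu-1}\Big\{1+\int_1^{1/\lambda}r^{\nu-1-2s}\diff r\Big\}\qquad\forall\,0<\lambda\le1 .
\end{align}
This is $O(\lambda^{2s-1})$ if and only if $s<\frac\nu2$.
\end{proof}

For $w(r)=(1+r^2)^{-s}$, the quantity $\Lambda_w$ is finite if and only if $s>\frac12$. It then satisfies \eqref{low Lambda}, and $\Lambda_w(\lambda)\asymp1$ for $\lambda\ge1$. This proves Remark \ref{rmk inhom}.

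%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Comparison with Euclidean spaces}\label{S4}

In this section, we fix $\lambda>0$ and $u=\cE_\lambda\phi$ with $\|\phi\|_\cH=1$. We compare the mass of $u$ on spheres with that of the radial eigenfunction of $\R^d$. The underlying identity belongs to the multiplier method of Morawetz and Lavine \cite{Mor68,Lav73}, and repulsivity conditions on spheres appear in \cite{BPST04}. To reach the sharp constant, we use a one-parameter family of multipliers and apply the maximum principle in the parameter.

\subsection{A repulsivity property}
Set $a_N=\frac14(N-1)(N-3)$ and
\begin{align*}
\mu=\tfrac d2-1,\qquad a=a_d=\mu^2-\tfrac14,\qquad q(r)=\lambda^2-\frac a{r^2}.
\end{align*}
Let $\Sp$ be the unit sphere of $\fp$. We write its regular points as $\theta=\Ad(k)\omega$ with $\omega\in\Sp^+$, so that $\diff\theta=\delta_0(\omega)\diff\omega\diff k$. Define
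\begin{align*}
v(r,\theta)=r^{\frac{n-1}2}\,(j^{1/2}u)(r\theta),\qquad y(r)=\|v(r,\cdot)\|_{L^2(\Sp)}^2,\qquad y_0(r)=\lambda r\,J_\mu(\lambda r)^2 .
\end{align*}
Then $\int_\X w(|x|)|u|^2\diff x=\int_0^\infty wy\diff r$. In polar coordinates, \eqref{conjugation} turns $D^2u=\lambda^2u$ into
\begin{align}\label{ODE}
\partial_r^2v+qv=\cQ_rv,\qquad
\cQ_r=-\frac1{r^2}\dive_\Sp\big(\mathsf g(r\theta)^{-1}\nabla_\Sp\big)+U(r\theta)+\frac{a_n-a}{r^2}.
\end{align}
Each $\cQ_r$ is a symmetric differential operator on $\Sp$, with coefficients smooth in $(r,\theta)$.

Denote by $\nabla_0$ and $\nabla_\beta$ the components of $\nabla_\Sp$ along $\Ad(k)\fa$ and $\Ad(k)\fp_\beta$. Let $\Sigma_1$ be the set of $\beta\in\Sigma_r^+$ with $m_\beta=1$, and let $\Sigma_2=\Sigma^+\smallsetminus\Sigma_1$. The following lemma is proved in the Appendix.

\begin{lemma}[Hardy inequality on the sphere]\label{lem Hardy}
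The function $V(\omega)=\sum_{\beta\in\Sigma_2}\kappa_\beta\langle\beta,\omega\rangle^{-2}$ is nonnegative, and
\begin{align*}
\mathfrak h(\psi):=\int_\Sp\big\{|\nabla_0\psi|^2+(a_n-a-V)|\psi|^2\big\}\diff\theta\,\ge\,0\qquad\forall\,\psi\in\mathcal C^\infty(\Sp).
\end{align*}
\end{lemma}

\begin{lemma}[Repulsivity]\label{lem repulsive}
Let $\psi\in\mathcal C^\infty(\Sp)$. The function $r\mapsto(\cQ_r\psi,\psi)$ is nonnegative and non-increasing. If $d=\nu$, the same is true of $r\mapsto r^2(\cQ_r\psi,\psi)$.
\end{lemma}

\begin{proof}
According to \eqref{U} and the description of $\mathsf g$,
\begin{align*}
(\cQ_r\psi,\psi)=\frac{\mathfrak h(\psi)}{r^2}+\sum_{\beta\in\Sigma^+}\int_\Sp\frac{\langle\beta,\omega\rangle^2\,|\nabla_\beta\psi|^2}{\sinh^2\langle\beta,r\omega\rangle}\diff\theta
+\int_\Sp U_2(r\omega)|\psi|^2\diff\theta+\int_\Sp U_1(r\omega)|\psi|^2\diff\theta,
\end{align*}
where
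\begin{align*}
U_2(H)=\sum_{\beta\in\Sigma_2}\frac{\kappa_\beta}{\sinh^2\langle\beta,H\rangle},\qquad
U_1(H)=\sum_{\beta\in\Sigma_1}\frac{|\beta|^2}4\Big\{\frac1{\langle\beta,H\rangle^2}-\frac1{\sinh^2\langle\beta,H\rangle}\Big\}.
\end{align*}
We claim that the first three terms, multiplied by $r^2$, are nonnegative and non-increasing. For the first two, this follows from Lemma \ref{lem Hardy} and the monotonicity of $x/\sinh x$. In $U_2$, we group each reduced root $\beta\in\Sigma_2$ with $2\beta$. If $m_{2\beta}\ne1$, then $\kappa_\beta,\kappa_{2\beta}\ge0$ and the same argument applies. If $m_{2\beta}=1$, then $\kappa_\beta\ge|\beta|^2=-\kappa_{2\beta}$, so it is enough to consider the positive function
\begin{align*}
\frac{x^2}{\sinh^2x}-\frac{x^2}{\sinh^22x}=\frac{3x^2}{4\sinh^2x}+\frac{x^2}{4\cosh^2x}.
\end{align*}
With $T=\tanh x$, its derivative is $\frac{x}{2\sinh^2x}\{3(1-\frac xT)+T^2(1-xT)\}$. This is negative because $x\ge T+\frac{T^3}3$, and the claim follows.

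The last term is absent when $d=\nu$. In general it is nonnegative and non-increasing. Indeed, $x^{-2}-\sinh^{-2}x$ is positive, and it decreases because $\sinh^3x\ge x^3\cosh x$, as one sees from the Taylor coefficients.
\end{proof}

Consider the formally skew-adjoint operator $\cL h=h'''+4qh'+2q'h$.

\begin{proposition}\label{prop multiplier}
Let $\zeta>0$. The inequality $\int_0^\infty y\,\cL h\diff r\le0$ holds in the following cases:
\begin{align*}
\textup{(A)}\quad d=\nu\ \text{ and }\ h(r)=re^{-\zeta r^2};\qquad\qquad
\textup{(B)}\quad d\ge4\ \text{ and }\ h(r)=e^{-\zeta r}.
\end{align*}
In both cases, $\int_0^\infty y_0\,\cL h\diff r=0$.
\end{proposition}

\begin{proof}
Let $P(r)=(\cQ_rv,v)$ and $\dot P(r)=((\partial_r\cQ_r)v,v)$. By \eqref{ODE},
\begin{align*}
y''=2\|\partial_rv\|^2+2P-2qy,\qquad
\big(\|\partial_rv\|^2\big)'=2\re(\cQ_rv-qv,\partial_rv)=P'-\dot P-qy' .
\end{align*}
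Differentiating the first identity and using the second, we get
\begin{align}\label{third order}
\cL y\,=\,4P'-2\dot P .
\end{align}
Lemma \ref{lem repulsive} gives $P\ge0$ and $\dot P\le0$. In Case (A), it gives $\dot P\le-2P/r$.

Let $\chi\in\mathcal C_c^\infty([0,\infty))$ be non-increasing and equal to $1$ near $0$, and set $h_R(r)=h(r)\chi(r/R)$. We have
\begin{align*}
h_R\,\cL y+y\,\cL h_R=\big(h_Ry''-h_R'y'+h_R''y+4qh_Ry\big)' .
\end{align*}
Since $j^{1/2}u$ is smooth on $\fp$, the function $r^{1-n}y$ is smooth on $[0,\infty)$, and $P$, $rP'$, $r\dot P$ are $O(r^{n-3})$ at the origin. The expression in parentheses and the product $h_RP$ are thus $O(r^{n-2})$ in Case (A), where $n\ge3$. They are $O(r^{n-3})$ in Case (B), where $n\ge4$. So there is no boundary term, and \eqref{third order} yields
\begin{align*}
\int_0^\infty y\,\cL h_R\diff r=\int_0^\infty\big(4h_R'P+2h_R\dot P\big)\diff r .
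\end{align*}
In Case (A), the last integrand is at most $4r(h_R/r)'P\le0$. In Case (B), it is nonpositive because $h_R'\le0$. We may let $R\to\infty$, since $\int_0^Ry\diff r=O(R)$ by \eqref{flux}.

Finally, $v_0=(\lambda r)^{1/2}J_\mu(\lambda r)$ solves $v_0''+qv_0=0$, and $r^{1-d}y_0$ is smooth on $[0,\infty)$. The same computation applies to $y_0$, with $P=\dot P=0$.
\end{proof}

\subsection{Gaussian weights}

\begin{proposition}\label{prop Gauss}
Suppose that $d=\nu$. Then
\begin{align*}
\int_\X e^{-\zeta|x|^2}|u(x)|^2\diff x\,\le\,\lambda\int_0^\infty e^{-\zeta r^2}J_{\frac\nu2-1}(\lambda r)^2\,r\diff r\qquad\forall\,\zeta>0 .
\end{align*}
If $n>\nu$, the inequality is strict for all large $\zeta$.
\end{proposition}

\begin{proof}
Let $F(\zeta)$ be the left hand side. A direct computation gives
\begin{align*}
\cL(re^{-\zeta r^2})=\big\{-8\zeta^3r^4+(24\zeta^2-8\lambda^2\zeta)r^2+4\lambda^2+8(\mu^2-1)\zeta\big\}\,e^{-\zeta r^2}.
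\end{align*}
After division by $-8\zeta$, Case (A) of Proposition \ref{prop multiplier} reads
\begin{align*}
\zeta^2F''+(3\zeta-\lambda^2)F'-\Big(\frac{\lambda^2}{2\zeta}+\mu^2-1\Big)F\,\ge\,0 .
\end{align*}
In the variable $z=\lambda^2/(2\zeta)$, this is $\{(z\partial_z)^2+2(z-1)z\partial_z+1-z-\mu^2\}F\ge0$. Define $\Psi$ by $F=\lambda^{-1}ze^{-z}\Psi(z)$. We obtain the modified Bessel inequality
\begin{align}\label{Bessel ineq}
z^2\Psi''+z\Psi'\,\ge\,(z^2+\mu^2)\,\Psi .
\end{align}
In view of \eqref{Weber}, we have to show that $\Psi\le I_\mu$.

As $\zeta\to\infty$, we have $F(\zeta)=O(\zeta^{-n/2})$. Hence $\Psi(z)=O(z^{n/2-1})\to0$ as $z\to0$. As $\zeta\to0$, we deduce from \eqref{flux} that
\begin{align*}
F(\zeta)=\int_0^\infty2\zeta R\,e^{-\zeta R^2}\int_0^Ry\diff r\diff R\,\le\,\frac{1+o(1)}{2\sqrt{\pi\zeta}} .
\end{align*}
Since $I_\mu(z)\sim e^z/\sqrt{2\pi z}$, this means that $\limsup_{z\to\infty}\Psi(z)/I_\mu(z)\le1$.

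Let $\varepsilon>0$. The function $\Psi-(1+\varepsilon)I_\mu$ tends to $0$ at the origin and is negative for large $z$. It satisfies \eqref{Bessel ineq}, so it has no positive local maximum. It is therefore nonpositive, and $\Psi\le I_\mu$ follows. If $n>\nu$, then $\Psi(z)/I_\mu(z)=O(z^{(n-\nu)/2})\to0$ as $z\to0$, which proves the last assertion.
\end{proof}

\subsection{Morawetz-type weights}

\begin{proposition}\label{prop Morawetz}
Let $\X$ be any symmetric space and let $\frac32\le s<\frac d2$. Then
\begin{align*}
\int_\X|x|^{-2s}|u(x)|^2\diff x\,\le\,\lambda\int_0^\infty r^{1-2s}J_{\frac d2-1}(\lambda r)^2\diff r .
\end{align*}
\end{proposition}

\begin{proof}
Here $d\ge4$ and $a>0$. Set $Z(\zeta)=\int_0^\infty(1+\zeta r)e^{-\zeta r}r^{-3}y\diff r$, and define $Z_0$ in the same way from $y_0$. We have $(Z'/\zeta)'=\int_0^\infty e^{-\zeta r}y\diff r$ and
\begin{align*}
\cL(e^{-\zeta r})=\big\{4a(1+\zeta r)r^{-3}-\zeta(\zeta^2+4\lambda^2)\big\}\,e^{-\zeta r}.
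\end{align*}
Case (B) of Proposition \ref{prop multiplier} thus gives
\begin{align}\label{Z}
4aZ\,\le\,\zeta(\zeta^2+4\lambda^2)\,(Z'/\zeta)',
\end{align}
with equality for $Z_0$. As $\zeta\to0$, we have $\limsup\zeta\int e^{-\zeta r}y\diff r\le\frac1\pi$ by \eqref{flux}, and $\zeta\int e^{-\zeta r}y_0\diff r\to\frac1\pi$ by the asymptotics of $J_\mu$. Hence
\begin{align*}
Z(0^+)\,\le\,\frac{\lambda^2}{\pi a}\,=\,Z_0(0^+).
\end{align*}
By monotone convergence, this is the case $s=\frac32$.

The difference $Z-Z_0$ satisfies \eqref{Z}, so it has no positive local maximum. Its limits at $0$ and at $\infty$ are nonpositive. Therefore $Z\le Z_0$. For $s>\frac32$, we integrate this inequality against $\zeta^{2s-4}\diff\zeta$, noting that $\int_0^\infty(1+\zeta r)e^{-\zeta r}\zeta^{2s-4}\diff\zeta=\const\,r^{3-2s}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Best constants on symmetric spaces}\label{S5}

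We test \eqref{smoothing} on three families of $K$-invariant data, and then prove the main theorems. We write $s=1-\alpha$, and $\widehat g$ denotes the unitary Euclidean Fourier transform of $g$.

\subsection{Low frequencies}

\begin{proposition}\label{prop low}
If $1-\frac\nu2<\alpha<\frac12$, then $\bC_\X(\alpha)\ge\bC_\nu(\alpha)$.
\end{proposition}

\begin{proof}
The polynomial $\bm\pi(\xi)=\prod_{\beta\in\Sigma_r^+}\langle\beta,\xi\rangle$ is harmonic and homogeneous of degree $\gamma=\frac{\nu-\ell}2$. There is a constant $c_0\ne0$ such that $\bc(-\lambda\omega)^{-1}=c_0\lambda^\gamma\{\bm\pi(\omega)+o(1)\}$ as $\lambda\to0$, uniformly on the unit sphere $\Sp^{\ell-1}$ of $\fa$. In particular, $p(\lambda)\sim(2\pi)^{-\ell}|c_0|^2\lambda^{\nu-1}\|\bm\pi\|_{L^2(\Sp^+)}^2$. Consider
\begin{align*}
u_\lambda=\cE_\lambda\phi_\lambda=\frac{\lambda^{\ell-1}}{(2\pi)^\ell\,p(\lambda)^{1/2}}\int_{\Sp^+}\varphi_{\lambda\omega'}\,|\bc(\lambda\omega')|^{-2}\diff\omega' .
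\end{align*}
Fix $H=r\omega\in\fa^+$. By \eqref{HC}, as $\lambda\to0$,
\begin{align*}
\delta(\tfrac H\lambda)^{1/2}\,u_\lambda(\exp\tfrac H\lambda)=\frac{c_0\,\lambda^{\ell-1+\gamma}}{(2\pi)^\ell\,p(\lambda)^{1/2}}\Big\{\int_{\Sp^{\ell-1}}\bm\pi(\omega')\,e^{i\langle\omega',H\rangle}\diff\omega'+o(1)\Big\}.
\end{align*}
By Bochner's formula \cite[Ch.~IV]{StWe71}, the last integral equals $(2\pi)^{\ell/2}i^\gamma r^{1-\ell/2}J_{\frac\nu2-1}(r)\,\bm\pi(\omega)$. Hence
\begin{align*}
\lambda^{1-\ell}\,\delta(\tfrac H\lambda)\,\big|u_\lambda(\exp\tfrac H\lambda)\big|^2\,\longrightarrow\,
r^{2-\ell}J_{\frac\nu2-1}(r)^2\,\frac{\bm\pi(\omega)^2}{\|\bm\pi\|_{L^2(\Sp^+)}^2}.
\end{align*}
Integrating against $|H|^{-2s}\diff H$ and using Fatou's lemma, we obtain
\begin{align*}
\liminf_{\lambda\to0}\,\lambda^{1-2s}\int_\X|x|^{-2s}|u_\lambda|^2\diff x\,\ge\,\int_0^\infty r^{1-2s}J_{\frac\nu2-1}(r)^2\diff r .
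\end{align*}
We conclude by Lemma \ref{lem Kato} and \eqref{CN}.
\end{proof}

\subsection{High frequencies}
For $0\le\varepsilon\le1$, consider the operator $L_\varepsilon=-\Delta_\fp+\varepsilon^2U(\varepsilon X)$ on $L^2(\fp)$. On $K$-invariant functions, it is unitarily equivalent to $\varepsilon^2D^2$ through \eqref{conjugation} and a dilation, under which $|x|$ becomes $\varepsilon|X|$. Fix a radial function $g\ne0$ with $\widehat g\in\mathcal C_c^\infty(\fp\smallsetminus\{0\})$. Fix also $\chi\in\mathcal C_c^\infty(0,\infty)$ with $0\le\chi\le1$ and $\chi=1$ near $\{|\xi|^2:\xi\in\supp\widehat g\}$. Set $v_\varepsilon(t)=e^{-itL_\varepsilon}\chi(L_\varepsilon)g$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lem perturbation}
Let $\psi\in\mathcal C_c^\infty(\R)$ and $\frac12<s<\frac n2$. As $\varepsilon\to0$, we have
\begin{gather}
\big\|\psi(L_\varepsilon)g-\psi(L_0+\varepsilon^2U(0))g\big\|_{L^2}=O(\varepsilon^4),\label{pert1}\\
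\int_\R\int_\fp|X|^{-2s}|v_\varepsilon|^2\diff X\diff t\,\ge\,\int_\R\int_\fp|X|^{-2s}|v_0|^2\diff X\diff t-o(\varepsilon^2).\label{pert2}
\end{gather}
\end{lemma}

\begin{proposition}\label{prop high}
If $1-\frac n2<\alpha<\frac12$, then $\bC_\X(\alpha)\ge\bC_n(\alpha)$, with strict inequality when $\alpha\,U(0)>0$. Moreover, $\bC_\X(w,\lambda^{1/2})\ge\int_0^\infty w\diff r$ for every weight $w$.
\end{proposition}

\begin{proof}
The estimate \eqref{Kato} is invariant under the above dilation. We apply it to the datum $L_\varepsilon^{-\alpha/2}\chi(L_\varepsilon)g$. Since radial data are extremal in $\R^n$, Lemma \ref{lem perturbation} gives
\begin{align*}
\bC_n(\alpha)\int_\fp|\xi|^{-2\alpha}|\widehat g|^2\diff\xi-o(\varepsilon^2)
\le\bC_\X(\alpha)\Big\{\int_\fp\big(|\xi|^2+\varepsilon^2U(0)\big)^{-\alpha}|\widehat g|^2\diff\xi+O(\varepsilon^4)\Big\}.
\end{align*}
On $\supp\widehat g$, we have $(|\xi|^2+\varepsilon^2U(0))^{-\alpha}=|\xi|^{-2\alpha}-\varepsilon^2\alpha\,U(0)|\xi|^{-2\alpha-2}+O(\varepsilon^4)$. The first assertion follows.

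For the second, we may assume by monotone convergence that $w$ is bounded and continuous. After dilation, \eqref{smoothing} gives
\begin{align*}
\int_\R\int_\fp w(\varepsilon|X|)\,|v_\varepsilon(\tfrac t\varepsilon,X)|^2\diff X\diff t\,\le\,\bC_\X(w,\lambda^{1/2})\,\|L_\varepsilon^{-1/4}\chi(L_\varepsilon)g\|_{L^2}^2 .
\end{align*}
By \eqref{pert1}, the squared norm tends to $\int|\xi|^{-1}|\widehat g|^2\diff\xi$. Fix $t\ne0$. Since $U$ is bounded, Duhamel's formula and \eqref{pert1} give $\|v_\varepsilon(\frac t\varepsilon)-v_0(\frac t\varepsilon)\|_{L^2}=O(\varepsilon)$. By the large time asymptotics of the free equation, the inner integral tends to $\int w(2|t||\xi|)|\widehat g|^2\diff\xi$. As $\int_\R w(2|t||\xi|)\diff t=|\xi|^{-1}\int_0^\infty w\diff r$, we conclude by Fatou's lemma.
\end{proof}

\subsection{Roots of multiplicity one}
A root of multiplicity one slows down the waves that travel along its wall. We measure this effect by the Eisenbud--Wigner time delay \cite{Wig55}.

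\begin{proposition}\label{prop delay}
Suppose that $d<\nu$, and let $w(r)=e^{-\zeta r^2}$. Then $\bC_\X(w,\lambda^{1/2})>\int_0^\infty w\diff r$ for all small $\zeta>0$.
\end{proposition}

\begin{proof}
Write $\bc=|\bc|e^{i\eta}$ on $\fa^+$, with $\eta$ smooth. Then $\langle\xi,\nabla\eta(\xi)\rangle=\sum_{\beta\in\Sigma_r^+}\im\vartheta_\beta(\xi_\beta)$. Every reduced root is conjugate under $W$ to a simple root, so some simple root $\beta_0$ has multiplicity one. By the duplication formula, $\bc_{\beta_0}(x)=\const\,\Gamma(ix)/\Gamma(ix+\frac12)$. Hence $\im\vartheta_{\beta_0}(x)\sim2x\log2$ as $x\to0^+$. Fix $\xi_{\beta_0}>0$ small, and let $\xi_\beta\to+\infty$ for the other simple roots. By \eqref{theta}, all the other terms of the sum tend to $0$. Thus $\langle\xi,\nabla\eta\rangle>0$ on some open ball $\Omega$ whose closure lies in $\fa^+$.

Take a real function $\psi\in\mathcal C_c^\infty(\Omega)$ with $\|\psi\|_{L^2}=1$, and define $f$ by $\cF f=(2\pi)^{\ell/2}|\bc|\,\psi$ on $\fa^+\times B$. Then $f$ is $K$-invariant and $\|f\|_{L^2}=1$. For $H\in\fa^+$, set
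\begin{align*}
v(t,H)=\delta(H)^{1/2}\,e^{-itD^2}f(\exp H)=(2\pi)^{-\frac\ell2}\int_\Omega e^{-it|\xi|^2}\,\frac{\delta(H)^{1/2}\varphi_\xi(\exp H)}{|\bc(\xi)|}\,\psi(\xi)\diff\xi,
\end{align*}
and extend $v$ by zero to $\fa$. Let $v_+(t)=e^{it\Delta_\fa}g_+$, where $\widehat{g_+}=e^{i\eta}\psi$. We claim that
\begin{align}\label{scattering}
\|v(t)-v_+(t)\|_{L^2(\fa)}=O(t^{-\infty})\qquad\text{as }t\to+\infty .
\end{align}
Indeed, for $H\in2t\Omega$, we insert \eqref{HC} in the integral. The remainder is exponentially small, the term $\sigma=1$ is $v_+$, and the other terms are $O(t^{-\infty})$ by non-stationary phase. This proves \eqref{scattering} on $2t\Omega$. Outside $2t\Omega$, the $L^2$ norm of $v_+$ is $O(t^{-\infty})$, again by non-stationary phase. The same then holds for $v$, because $v(t)$ and $v_+(t)$ both have norm one.

Since $\overline{\varphi_\xi(x)}=\varphi_\xi(x^{-1})$ on $G$ and $\psi$ is real, the two time directions contribute equally to
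\begin{align*}
S(\zeta)=\int_\R\int_\X e^{-\zeta|x|^2}|e^{-itD^2}f|^2\diff x\diff t .
\end{align*}
By \eqref{scattering}, the equality of the norms, and dominated convergence, we have as $\zeta\to0$
\begin{align*}
S(\zeta)=2\int_0^\infty\!\!\int_\fa e^{-\zeta|H|^2}|v_+|^2\diff H\diff t+o(1)
=2\int_0^\infty\!\!\iint e^{-\zeta|H+2t\xi|^2}\,\mathcal W(H,\xi)\diff H\diff\xi\diff t+o(1).
\end{align*}
Here $\mathcal W$ is the Wigner function of $g_+$. It is a Schwartz function supported in $\fa\times\Omega$, with $\int\mathcal W\diff H=\psi^2$ and $\int H\,\mathcal W\diff H=-\psi^2\nabla\eta$. For $\xi\in\Omega$,
\begin{align*}
\int_0^\infty e^{-\zeta|H+2t\xi|^2}\diff t=\frac{\sqrt\pi}{4\sqrt\zeta\,|\xi|}-\frac{\langle H,\xi\rangle}{2|\xi|^2}+O\big(\sqrt\zeta\,(1+|H|)^3\big).
\end{align*}
Therefore
\begin{align*}
S(\zeta)=\frac{\sqrt\pi}{2\sqrt\zeta}\,\|D^{-1/2}f\|_{L^2}^2+\int_\Omega\frac{\langle\xi,\nabla\eta\rangle}{|\xi|^2}\,\psi^2\diff\xi+o(1).
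\end{align*}
The second term is positive, and $\int_0^\infty w\diff r=\sqrt\pi/(2\sqrt\zeta)$. It remains to take $u_0=D^{-1/2}f$ in \eqref{smoothing}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm comparison}]
Assume (a). We integrate the inequality of Proposition \ref{prop Gauss} against $\diff\mathfrak m(\zeta)$, and (b) follows from Lemma \ref{lem Kato} and \eqref{Walther}. Assume (b). For $\mu\ge\frac12$, we have $I_\mu(z)\le I_{1/2}(z)\le e^z/\sqrt{2\pi z}$. Hence \eqref{Walther} and \eqref{Weber} give $\bC_\nu(w,\lambda^{1/2})\le\int_0^\infty w\diff r$, and (c) follows from Proposition \ref{prop high}. Finally, (c) implies (a) by Proposition \ref{prop delay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
The range is given by Corollary \ref{cor range}, and the general lower bound by Propositions \ref{prop low} and \ref{prop high}. The first half of (iii) follows from Proposition \ref{prop Morawetz}, Lemma \ref{lem Kato} and \eqref{CN}. The second half follows from Proposition \ref{prop high} and \eqref{U}.

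If $d=n<\nu$, then all roots are reduced and have multiplicity $1$ or $2$, and the value $1$ occurs. Thus $\sum\kappa_\beta<0$, and (ii) follows from (iii) and the lower bound.

If $d=\nu$, then $\min\{n,\nu\}=\nu$. Since $r^{2\alpha-2}=\Gamma(1-\alpha)^{-1}\int_0^\infty e^{-\zeta r^2}\zeta^{-\alpha}\diff\zeta$, Theorem \ref{thm comparison} gives $\bC_\X(\alpha)\le\bC_\nu(\alpha)$, so equality holds. If $n=\nu$, then $m_\beta=2$ for all roots and $U=0$, and $u_0=j^{-1/2}g$ is extremal for every nonzero radial $g\in L^2(\fp)$. If $n>\nu$, the last assertion of Proposition \ref{prop Gauss} gives
\begin{align*}
\pi\lambda^{2\alpha-1}\int_\X|x|^{2\alpha-2}|\cE_\lambda\phi|^2\diff x\,<\,\bC_\nu(\alpha)\,\|\phi\|_\cH^2\qquad\forall\,\lambda>0,\ \forall\,\phi\ne0 .
\end{align*}
Formula \eqref{Plancherel t} extends to all $u_0\in L^2(\X)$ by continuity, so no nonzero datum is extremal.
\end{proof}

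We end with the hyperbolic plane, where the best constant is given by a supremum over one real parameter.

\begin{corollary}[Hyperbolic plane]\label{cor H2}
Let $0<\alpha<\frac12$, and let $P_{-1/2+i\lambda}$ be the Legendre function. Then
\begin{align*}
\bC_{\mathbb H^2}(\alpha)=\pi\sup_{\lambda>0}\,\lambda^{2\alpha}\tanh(\pi\lambda)\int_0^\infty r^{2\alpha-2}\,P_{-\frac12+i\lambda}(\cosh r)^2\sinh r\diff r\,>\,\bC_2(\alpha).
\end{align*}
\end{corollary}

\begin{proof}
The constant is unchanged when the metric is rescaled, so we take the curvature to be $-1$. Here $\cH=L^2(B)$. The images under $\cE_\lambda$ of the constants and of the functions of mean zero are orthogonal on every circle centered at the origin. Hence these two subspaces can be treated separately in Lemma \ref{lem Kato}.

The constants give the stated supremum, since $p(\lambda)=\frac12\lambda\tanh(\pi\lambda)$, $\delta=2\sinh r$ and $\varphi_\lambda=P_{-1/2+i\lambda}(\cosh r)$. If $\phi$ has mean zero, then so does the function $v(r,\cdot)$ of Section \ref{S4}. We take $\mu=\frac12$ and $a=0$ in \eqref{ODE}, so that $\cQ_r=(-\partial_\theta^2-\frac14)/\sinh^2r$. On functions of mean zero, $r^2\cQ_r$ is nonnegative and non-increasing. Moreover $u$ vanishes at the origin, so $y=O(r^3)$ and $P=O(r)$. The proofs of Proposition \ref{prop multiplier}\,(A) and Proposition \ref{prop Gauss} therefore apply. They bound the contribution of this subspace by $\bC_3(\alpha)$. We conclude because $\bC_3(\alpha)<\bC_2(\alpha)<\bC_{\mathbb H^2}(\alpha)$, by Theorem \ref{thm main}\,(ii).
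\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Proofs of two lemmas}

\begin{proof}[Proof of Lemma \ref{lem Hardy}]
Let $\beta\in\Sigma_2$ be reduced, and set $m=m_\beta+m_{2\beta}\ge2$. Then $\kappa_\beta+\frac14\kappa_{2\beta}=\frac14m(m-2)|\beta|^2\ge0$. Hence $V\ge0$.

On $\fa^+$, set $\varpi(H)=\prod_{\beta\in\Sigma_r^+}\langle\beta,H\rangle^{\min\{m_\beta,2\}}$ and $\Theta=(\varpi/\delta_0)^{1/2}$. The second identity in \eqref{CM}, applied to the truncated multiplicities, reads $\Delta_\fa\varpi^{1/2}=\sum_{\beta\in\Sigma_1}\kappa_\beta\langle\beta,H\rangle^{-2}\varpi^{1/2}$. By \eqref{flat radial}, we get $-\Delta_\fp\Theta=V\Theta$ on $\Sp^+$. The function $\Theta$ is homogeneous of degree $\gamma=\frac{d-n}2$, and $\gamma(\gamma+n-2)=a-a_n$. Therefore
\begin{align*}
-\delta_0^{-1}\dive_\omega(\delta_0\nabla_\omega\Theta)+(a_n-a-V)\,\Theta=0\qquad\text{on }\Sp^+ .
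\end{align*}
If $\psi$ is supported in the regular set, an integration by parts in $\omega$ gives
\begin{align*}
\mathfrak h(\psi)=\int_\Sp\Theta^2\,\big|\nabla_0(\psi/\Theta)\big|^2\diff\theta\,\ge\,0 .
\end{align*}
In rank one, every point of $\Sp$ is regular and the proof is complete.

In higher rank, choose a smooth function $0\le\chi\le1$ which vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Set $\chi_R(\omega)=\prod_{\beta\in\Sigma^+}\chi(R^{-1}\log\langle\beta,\omega\rangle)$. Since $\delta_0(\omega)\lesssim\langle\beta,\omega\rangle$ for every $\beta\in\Sigma^+$, we have, for large $R$,
\begin{align*}
\int_\Sp|\nabla_0\chi_R|^2\diff\theta\,\lesssim\,\frac1{R^2}\int_{e^{-2R}}^{e^{-R}}\frac{\diff x}{x}\,=\,\frac1R .
\end{align*}
Thus $\chi_R\psi\to\psi$ and $\nabla_0(\chi_R\psi)\to\nabla_0\psi$ in $L^2(\Sp)$. We let $R\to\infty$ in $\mathfrak h(\chi_R\psi)\ge0$, using Fatou's lemma for the term containing $V$.
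\end{proof}

\begin{proof}[Proof of Lemma \ref{lem perturbation}]
We have $|\varepsilon^2U(\varepsilon X)-\varepsilon^2U(0)|\lesssim\varepsilon^4|X|^2$ and $\||X|^2v_0(t)\|_{L^2}\lesssim\langle t\rangle^2$. Duhamel's formula gives
\begin{align}\label{Duhamel}
\big\|e^{-itL_\varepsilon}g-e^{-it\varepsilon^2U(0)}v_0(t)\big\|_{L^2}\,\lesssim\,\varepsilon^4\langle t\rangle^3 .
\end{align}
Writing $\psi$ as a Fourier integral, we obtain \eqref{pert1}. In particular, $g_\varepsilon=\chi(L_\varepsilon)g$ satisfies $\|g_\varepsilon-g\|_{L^2}=O(\varepsilon^4)$. To prove \eqref{pert2}, we split the time integral at $T=\varepsilon^{-1/10}$.

\smallskip
\noindent\textbf{Case (i): $|t|\le T$.}
Let $E(t)=v_\varepsilon(t)-e^{-it\varepsilon^2U(0)}v_0(t)$. By \eqref{Duhamel}, $\|E(t)\|_{L^2}\lesssim\varepsilon^4T^3$. For each $k$, the norms $\|L_\varepsilon^kv_\varepsilon(t)\|_{L^2}$ are bounded uniformly in $t$ and $\varepsilon$. By interior elliptic regularity, $E(t)$ is uniformly bounded in every Sobolev space of the unit ball. Interpolation then gives $\sup_{|X|\le1}|E(t,X)|\lesssim\|E(t)\|_{L^2}^{9/10}$. Since $2s<n$ and $v_0$ is bounded, we deduce that
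\begin{align*}
\int_{-T}^T\int_\fp\frac{|v_0|^2-|v_\varepsilon|^2}{|X|^{2s}}\diff X\diff t
\le2\int_{-T}^T\int_\fp\frac{|v_0|\,|E|}{|X|^{2s}}\diff X\diff t
\lesssim T\,(\varepsilon^4T^3)^{9/10}=o(\varepsilon^2).
\end{align*}

\noindent\textbf{Case (ii): $|t|\ge T$.}
Let $f\in H^1(\fp)$ with $|X|f\in L^2(\fp)$, and let $f_t=e^{-itL_\varepsilon}f$. Recall that $U$ and $\langle X,\nabla U\rangle$ are bounded. The virial identity and the conservation of energy give
\begin{align*}
\frac{\diff^2}{\diff t^2}\big\||X|f_t\big\|_{L^2}^2
=8\|\nabla f_t\|_{L^2}^2-4\varepsilon^2\int_\fp\langle\varepsilon X,(\nabla U)(\varepsilon X)\rangle|f_t|^2\diff X
=8\|\nabla f\|_{L^2}^2+O(\varepsilon^2)\|f\|_{L^2}^2 .
\end{align*}
The value and the first derivative of $\||X|f_t\|_{L^2}^2$ at $t=0$ do not depend on $\varepsilon$. Consider the self-adjoint operators
\begin{align*}
Y_\varepsilon\,=\,e^{itL_\varepsilon}\,\frac{|X|^2}{4t^2}\,e^{-itL_\varepsilon}.
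\end{align*}
The above functions $f$ form a space which is invariant under all the groups $e^{-itL_\varepsilon}$, and which is therefore a common form core for the $Y_\varepsilon$. Integrating twice in time, we see that $Y_\varepsilon-Y_0$ is a bounded operator of norm $O(\varepsilon^2)$, uniformly in $t$.

Let $\chi_s(x)=x^{-s}\chi(x)$. By Duhamel's formula, $\|e^{i\sigma Y_\varepsilon}-e^{i\sigma Y_0}\|\lesssim\varepsilon^2|\sigma|$ for $\sigma\in\R$. Writing $\chi_s$ as a Fourier integral, we get $\|\chi_s(Y_\varepsilon)-\chi_s(Y_0)\|=O(\varepsilon^2)$. Hence
\begin{align*}
\int_\fp\frac{|v_\varepsilon(t)|^2}{|X|^{2s}}\diff X\,\ge\,\frac{(\chi_s(Y_\varepsilon)g_\varepsilon,g_\varepsilon)}{|2t|^{2s}}
\,=\,\int_\fp\chi\Big(\frac{|X|^2}{4t^2}\Big)\frac{|v_0(t)|^2}{|X|^{2s}}\diff X+O(\varepsilon^2|t|^{-2s}).
\end{align*}
Where $\chi(|X|^2/4t^2)\ne1$, non-stationary phase gives $v_0(t,X)=O((|t|+|X|)^{-\infty})$. So the cut-off can be removed at the cost of an error $O(|t|^{-\infty})$. After integration over $|t|\ge T$, the total error is $O(\varepsilon^2T^{1-2s})+O(T^{-\infty})$. This is $o(\varepsilon^2)$ because $s>\frac12$, and the proof is complete.
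\end{proof}

\begin{thebibliography}{BPST04}

\bibitem[AnJi99]{AnJi99} J.-Ph. Anker and L. Ji, Heat kernel and Green function estimates on noncompact symmetric spaces, \textit{Geom. Funct. Anal.} 9 (1999), 1035--1091.

\bibitem[BeSu17]{BeSu17} N. Bez and M. Sugimoto, Optimal constants and extremisers for some smoothing estimates, \textit{J. Anal. Math.} 131 (2017), 159--187.

\bibitem[BPST04]{BPST04} N. Burq, F. Planchon, J. G. Stalker and A. S. Tahvildar-Zadeh, Strichartz estimates for the wave and Schr\"odinger equations with potentials of critical decay, \textit{Indiana Univ. Math. J.} 53 (2004), 1665--1680.

\bibitem[CHH88]{CHH88} M. Cowling, U. Haagerup and R. Howe, Almost $L^2$ matrix coefficients, \textit{J. Reine Angew. Math.} 387 (1988), 97--110.

\bibitem[GaVa88]{GaVa88} R. Gangolli and V. S. Varadarajan, \textit{Harmonic analysis of spherical functions on real reductive groups}, Springer, 1988.

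\bibitem[HeSc94]{HeSc94} G. Heckman and H. Schlichtkrull, \textit{Harmonic analysis and special functions on symmetric spaces}, Academic Press, 1994.

\bibitem[Hel94]{Hel94} S. Helgason, \textit{Geometric analysis on symmetric spaces}, Amer. Math. Soc., 1994.

\bibitem[Hel00]{Hel00} S. Helgason, \textit{Groups and geometric analysis}, Amer. Math. Soc., 2000.

\bibitem[Kai14]{Kai14} K. Kaizuka, Resolvent estimates on symmetric spaces of noncompact type, \textit{J. Math. Soc. Japan} 66 (2014), 895--926.

\bibitem[Kai16]{Kai16} K. Kaizuka, A characterization of the $L^2$-range of the Poisson transform related to Strichartz conjecture on symmetric spaces of noncompact type, \textit{Adv. Math.} 303 (2016), 464--501.

\bibitem[Kat66]{Kat66} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \textit{Math. Ann.} 162 (1966), 258--279.

\bibitem[KaYa89]{KaYa89} T. Kato and K. Yajima, Some examples of smooth operators and the associated smoothing effect, \textit{Rev. Math. Phys.} 1 (1989), 481--496.

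\bibitem[KRZ23]{KRZ23} V. Kumar, M. Ruzhansky and H.-W. Zhang, Smoothing properties of dispersive equations on non-compact symmetric spaces, arXiv:2302.03961.

\bibitem[Lav73]{Lav73} R. Lavine, Absolute continuity of positive spectrum for Schr\"odinger operators with long-range potentials, \textit{J. Funct. Anal.} 12 (1973), 30--54.

\bibitem[LLOS18]{LLOS18} A. Lawrie, J. L\"uhrmann, S.-J. Oh and S. Shahshahani, Local smoothing estimates for Schr\"odinger equations on hyperbolic space, arXiv:1808.04777.

\bibitem[Mor68]{Mor68} C. S. Morawetz, Time decay for the nonlinear Klein--Gordon equation, \textit{Proc. Roy. Soc. London Ser. A} 306 (1968), 291--296.

\bibitem[RaRu25]{RaRu25} T. Rana and M. Ruzhansky, Shifted Pitt and uncertainty inequalities on Riemannian symmetric spaces of noncompact type, arXiv:2506.22792.

\bibitem[Sim92]{Sim92} B. Simon, Best constants in some operator smoothness estimates, \textit{J. Funct. Anal.} 107 (1992), 66--71.

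\bibitem[StWe71]{StWe71} E. M. Stein and G. Weiss, \textit{Introduction to Fourier analysis on Euclidean spaces}, Princeton Univ. Press, 1971.

\bibitem[Str89]{Str89} R. S. Strichartz, Harmonic analysis as spectral theory of Laplacians, \textit{J. Funct. Anal.} 87 (1989), 51--148.

\bibitem[Sug98]{Sug98} M. Sugimoto, Global smoothing properties of generalized Schr\"odinger equations, \textit{J. Anal. Math.} 76 (1998), 191--204.

\bibitem[Suz26]{Suz26} S. Suzuki, An order-interpolation inequality for Bessel functions, arXiv:2607.00109.

\bibitem[Vil01]{Vil01} M. C. Vilela, Regularity of solutions to the free Schr\"odinger equation with radial initial data, \textit{Illinois J. Math.} 45 (2001), 361--370.

\bibitem[Wal02]{Wal02} B. G. Walther, Regularity, decay, and best constants for dispersive equations, \textit{J. Funct. Anal.} 189 (2002), 325--335.

\bibitem[Wat91]{Wat91} K. Watanabe, Smooth perturbations of the selfadjoint operator $|\Delta|^{\alpha/2}$, \textit{Tokyo J. Math.} 14 (1991), 239--250.

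\bibitem[Wat44]{Wat44} G. N. Watson, \textit{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.

\bibitem[Wig55]{Wig55} E. P. Wigner, Lower limit for the energy derivative of the scattering phase shift, \textit{Phys. Rev.} 98 (1955), 145--147.

\end{thebibliography}

\end{document}
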